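\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lb}{\,\texttt{[}\,}
\newcommand{\rb}{\,\texttt{]}\,}

\title{Entropy and complexity thresholds for language stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 68R15, 37A35}
\keywords{subshift, minimal forbidden word, language stable, block complexity}

\begin{document}

\begin{abstract}
A subshift is language stable if there are arbitrarily long gaps in the set of lengths of its minimal forbidden words. Work of Cyr, Kra, and Petite leaves open whether every subshift is a factor of a language stable one, and asks for the complexity at which language stability can first fail. We construct minimal subshifts of arbitrarily small entropy that are not factors of any language stable subshift. In contrast, every zero entropy subshift is such a factor, and we determine how long the gaps can always be made. We also show that, for subshifts without periodic points, the complexity threshold is $n^{3/2}$ up to a logarithmic factor.
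\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a subshift over a finite alphabet. It is determined by its minimal forbidden words, the words that do not occur in $X$ although all of their proper subwords do. Forbidding only those of length at most $n$ gives a subshift of finite type $X_n$, and these decrease to $X$. Cyr and Kra~\cite{CK} call $X$ {\em language stable} if the sequence $(X_n)$ is constant along arbitrarily long intervals. They showed that this property is generic, and that it implies the existence of a {\em characteristic measure}, a probability measure invariant under all automorphisms of $X$. Frisch and Tamuz~\cite{FT} had asked whether every subshift has such a measure.

There are only countably many subshifts of finite type, and so few subshifts are their factors. There is no such obstruction for language stable shifts, and one is led to ask:

\begin{question}\label{q:factor}
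Is every subshift a factor of a language stable subshift?
\end{question}

The closest work is that of Cyr, Kra, and Petite~\cite{CKP}. For a nondecreasing and unbounded $\alpha\colon\N\to\N$, they call $X$ {\em well-approximable at rate $\alpha$} if $X_n=X_{n+\alpha(n)}$ for infinitely many $n$. Thus a subshift is language stable exactly when it is well-approximable at some rate. They prove the following:
\begin{enumerate}
\item A sofic shift that is not of finite type is not language stable. In particular, the class is not closed under factors.
\item Every subshift factor of a shift that is well-approximable at a sufficiently fast rate has a characteristic measure.
\item\label{it:fast} Some subshift is not a factor of any shift that is well-approximable at a sufficiently fast rate.
\item\label{it:linear} Every aperiodic subshift of linear complexity is language stable.
\end{enumerate}
They note that~\eqref{it:fast} does not entirely rule out that every subshift is a factor of a well-approximable one. In connection with~\eqref{it:linear}, they ask for the complexity threshold at which language stability can fail. Further notions of stability for $(X_n)$ are studied in~\cite{CCKP}.

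Our main result is a negative answer to Question~\ref{q:factor}. No restriction is placed on the (finite) alphabet or the entropy of the extension, or on the rate of approximation.

\begin{theorem}\label{thm:main}
There is a minimal subshift $X$ that is not a factor of any language stable subshift. In fact, if a subshift $Y$ factors onto $X$, then there exists $K$ such that for all sufficiently large $N$, the shift $Y$ has at least $2^{N/2}$ minimal forbidden words with lengths in $(N,N+K]$. The same holds for a subshift with specification. Moreover, there are minimal subshifts of arbitrarily small entropy that are not factors of any language stable subshift.
\end{theorem}

Positive entropy is necessary for such an example.

\begin{theorem}\label{thm:zero}
Every zero entropy subshift $X$ is a factor of a language stable subshift of zero entropy, which can be taken to be minimal if $X$ is minimal. Furthermore, for a nondecreasing and unbounded $\alpha\colon\N\to\N$, the following are equivalent:
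\begin{enumerate}
\item every zero entropy subshift is a factor of a subshift that is well-approximable at rate $\alpha$;
\item $\liminf_{n\to\infty}\alpha(n)/n<\infty$.
\end{enumerate}
\end{theorem}

At still lower complexity no extension is needed. Let $P_X(n)$ denote the number of words of length $n$ in $X$.

\begin{theorem}\label{thm:complexity}
If a subshift $X$ has no periodic points and
\begin{equation}\label{eq:sum}
\sum_{n=1}^\infty \frac{P_X(n)^2}{n^4}<\infty,
\end{equation}
then $X$ is language stable. On the other hand, there is an infinite minimal subshift $X$ with $P_X(n)=O(n^{3/2})$ that has a minimal forbidden word of every sufficiently large length.
\end{theorem}

Condition~\eqref{eq:sum} holds if $P_X(n)=O(n^{3/2}/(\log n)^{\gamma})$ for some $\gamma>1/2$. Thus the critical exponent is $3/2$. We do not close the remaining logarithmic gap, and in particular we do not know if $P_X(n)=o(n^{3/2})$ suffices. Periodic points must be excluded: the shift of binary sequences with at most one $1$ has complexity $n+1$, and each $10^n1$ is a minimal forbidden word.

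We briefly describe the obstruction behind Theorem~\ref{thm:main}. If $Y$ has no minimal forbidden words of lengths slightly larger than $n$, then the short left and right extensions of a word of length $n$ can be combined freely. In our example, a check bit prescribes the inner product modulo $2$ of two binary blocks of length $k$ lying at distance about $n$ from each other. Such checks use only one bit in every $k$ positions, and so can be imposed for all powers of two $k$ at once, at whichever distances $Y$ happens to have its gaps. If the two blocks can be combined freely, then the word of $Y$ between them must carry at least $k$ bits of information about them. But in a stationary process on a finite alphabet, a word carries only $o(k)$ bits about the $k$ symbols next to it.

The bound on inner products is a standard one in communication complexity (see~\cite{KN}), a subject whose connections with sofic shifts are developed by Guillon and Jeandel~\cite{GJ}. To make the example minimal, we use a Toeplitz construction of the type introduced by Williams~\cite{Williams}. The proof uses an invariant measure that depends on $Y$, and we do not know if there is a uniquely ergodic example.

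We proceed in order of increasing complexity. Theorems~\ref{thm:complexity}, \ref{thm:zero}, and~\ref{thm:main} are proved in Sections~\ref{sec:low}, \ref{sec:zero}, and~\ref{sec:example}, which can be read independently.

\section{Preliminaries and Notation}\label{sec:background}

\subsection{Symbolic systems}
All intervals are intervals of integers, and logarithms are in base $2$. For a finite set $\A$, a {\em subshift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$, where $\sigma$ is the left shift. We write $x_I$ for the word that $x$ displays on the interval $I$. The {\em language} $\CL(X)$ is the set of all such words with $x\in X$ and $I$ finite, $\CL_n(X)$ consists of those of length $n$, and $P_X(n)=|\CL_n(X)|$. The entropy is $h_\tp(X)=\lim_n\frac1n\log P_X(n)$. The shift $X$ has {\em specification} if there exists $g$ such that for all $u,v\in\CL(X)$ there is a word $w$ of length $g$ with $uwv\in\CL(X)$.

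A {\em factor map} $\pi\colon Y\to X$ is a continuous surjection commuting with $\sigma$. By the Curtis-Hedlund-Lyndon Theorem, it has a {\em range} $\rho$, meaning that $\pi(y)_t$ is a function of $y_{[t-\rho,t+\rho]}$. Every invariant probability measure on $X$ is the image of one on $Y$. We refer to~\cite{LM,Walters} for background.

\subsection{Special words and periods}
A word $u$ is {\em left special} if $au\in\CL(X)$ for at least two letters $a$. {\em Right special} words are defined symmetrically, and a word with both properties is {\em bispecial}. There are at most $P_X(n+1)-P_X(n)$ left special words of length $n$, and likewise for right special words (see~\cite{Cassaigne}).

A word $u$ has {\em period} $q$ if $u_i=u_{i+q}$ whenever both letters are defined.

\begin{lemma}\label{lem:FW}
If two words with periods $q$ and $q'$ occur in a word and overlap in at least $q+q'$ positions, then their union has period $\gcd(q,q')$.
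\end{lemma}
\begin{proof}
By the Fine-Wilf Theorem~\cite{FW}, the overlap has period $g=\gcd(q,q')$. It contains a full period of each of the two words, and so each of them has period $g$. As the overlap has length at least $g$, so does their union.
\end{proof}

\subsection{Minimal forbidden words and splicing}
A word $aub$, with $a$ and $b$ letters, is a minimal forbidden word of $X$ exactly when $au,ub\in\CL(X)$ and $aub\notin\CL(X)$. In this case $u$ is bispecial (see~\cite{BMRS}). Extending $au$ to the left and $ub$ to the right within $X$ gives a sequence in which $aub$ is the only minimal forbidden word that occurs. Therefore, for $1\le n\le m$, we have $X_n=X_m$ if and only if $X$ has no minimal forbidden word with length in $(n,m]$.

\begin{lemma}\label{lem:mfw}
If $pu,uq\in\CL(Y)$ and $puq\notin\CL(Y)$, then $Y$ has a minimal forbidden word $p'uq'$, where $p'$ is a nonempty suffix of $p$ and $q'$ is a nonempty prefix of $q$.
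\end{lemma}
\begin{proof}
The word $puq$ contains a minimal forbidden word, which can lie neither in $pu$ nor in $uq$.
\end{proof}

\begin{lemma}\label{lem:splice}
Let $\pi\colon Y\to X$ be a factor map of range $\rho$, and let $K\geq\rho$. Suppose that $y,y'\in Y$ agree on $W=(s,e]$, and that $y_W$ is not a subword of any minimal forbidden word of $Y$ with length in $(|W|,|W|+2K]$. Then some $x\in X$ agrees with $\pi(y)$ on $(s-K+\rho,e-\rho]$ and agrees with $\pi(y')$ on $(s+\rho,e+K-\rho]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mfw}, some $y''\in Y$ agrees with $y$ on $(s-K,e]$ and with $y'$ on $(s,e+K]$. Take $x=\pi(y'')$.
\end{proof}

\subsection{Information shared by adjacent intervals}
We write $H$ for Shannon entropy and $I$ for mutual information. The following fact is standard.

\begin{lemma}\label{lem:info}
Let $y$ be distributed according to an invariant measure on a subshift. There is a function $\delta(\ell)=o(\ell)$ such that $I(y_J;y_W)\leq\delta(|J|)$ whenever $J$ and $W$ are disjoint and adjacent finite intervals.
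\end{lemma}
\begin{proof}
Set $F(\ell)=H(y_{(0,\ell]})$. The increments $F(\ell+1)-F(\ell)$ decrease to $h=\lim_\ell F(\ell)/\ell$. Thus
$$
I(y_J;y_W)=F(|J|)+F(|W|)-F(|J|+|W|)\leq F(|J|)-h|J|,
$$
and we can take $\delta(\ell)=F(\ell)-h\ell$.
\end{proof}

\section{The complexity threshold}\label{sec:low}

Theorem~\ref{thm:complexity} follows from Propositions~\ref{prop:density} and~\ref{prop:threehalves}.

\subsection{Shifts of low complexity are language stable}
A set of density zero has arbitrarily long gaps, and so the first half of the theorem is a consequence of the following.

\begin{proposition}\label{prop:density}
If $X$ has no periodic points and satisfies~\eqref{eq:sum}, then the set of lengths of its bispecial words has density zero.
\end{proposition}
\begin{proof}
Write $P=P_X$. Since $P$ is nondecreasing, \eqref{eq:sum} implies that
\begin{equation}\label{eq:dyadic}
P(n)^2=o(n^3)\quad\text{ and }\quad\sum_{Q\in\{1,2,4,\dots\}}\frac{P(7Q)^2}{Q^3}<\infty.
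\end{equation}
It suffices to show that only $o(n)$ integers in $[4n,5n)$ are lengths of bispecial words. Call a word {\em repetitive} if it has a period at most $n/2$.

\subsubsection*{Step 1: there are few bispecial words that are not repetitive}
Choose $\eta\in[3n,4n)$ with $P(\eta+1)-P(\eta)\leq P(4n)/n$. Let $u$ be bispecial and not repetitive, with $4n\le|u|<5n$. Its prefix and suffix of length $\eta$ overlap in more than $n$ positions, and so by Lemma~\ref{lem:FW} one of them is not repetitive. Suppose it is the prefix $v$. Since $v$ is left special, there are at most $P(4n)/n$ possibilities for $v$.

Let $N$ be the number of words $z\in\CL_{5n}(X)$ beginning with $v$. For each such $z$ and each integer $0\leq i\leq n/2$, choose a word in $\CL_{6n}(X)$ in which $z$ occurs after exactly $i$ letters. Two occurrences of $v$ cannot be within $n/2$ of each other, and so the chosen words are distinct. Thus $N\leq 2P(6n)/n$. The right special words of length less than $5n$ that begin with $v$ are the branching vertices of a tree with $N$ leaves, and so there are fewer than $N$ of them. The case of the suffix is symmetric. In all, there are at most $4P(6n)^2/n^2=o(n)$ possibilities for $u$.

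\subsubsection*{Step 2: the repetitive bispecial words have few lengths}
For $Q\in\N$, let $E_Q$ be the set of words $av\in\CL(X)$ such that $a$ is a letter, $|v|=6Q$, the least period of $v$ lies in $[Q,2Q)$, and $av$ does not have this period. Two words $av$ and $a'v'$ of $E_Q$, equal or not, cannot occur with $a'$ lying $i$ places after $a$ for some $0<i<Q$. Otherwise Lemma~\ref{lem:FW} shows that the union of $v$ and $v'$, which contains $a'v'$, has a period dividing the least period of $v'$. Placing each word of $E_Q$ at each of $Q$ offsets within a word of length $7Q$, we obtain
$$
|E_Q|\leq P(7Q)/Q.
$$
The same bound holds for the set $E'_Q$ of words $vb$ defined symmetrically.

Let $u$ be bispecial with $4n\le|u|<5n$ and least period $q\leq n/2$, and let $Q$ be the power of two with $Q\leq q<2Q$. By Lemma~\ref{lem:FW}, the prefix and suffix of $u$ of length $6Q$ have least period $q$. As $u$ is bispecial, it has a left extension and a right extension that break this period. These give a pair in $E_Q\times E'_Q$. The pair determines $q$, along with the first $q$ and the last $q$ letters of $u$. The first $q$ letters form a primitive word, whose rotations are distinct, and so the pair determines $|u|$ modulo $q$. Each pair therefore accounts for at most $n/q+1\leq 2n/Q$ lengths in $[4n,5n)$.

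Let $q_n$ be the smallest period of any word in $\CL_{4n}(X)$. Since $X$ has no periodic points, $q_n\to\infty$. The number of lengths arising in this step is at most
$$
2n\sum_{Q>q_n/2}\frac{P(7Q)^2}{Q^3},
$$
where $Q$ runs over powers of two. By~\eqref{eq:dyadic}, this is $o(n)$.
\end{proof}

\subsection{There exists a minimal shift of complexity $O(n^{3/2})$ that is not language stable}
As in Chacon's construction, we join copies of a block by spacers whose lengths differ by one. Roughly $\sqrt n$ ways of starting a word and $\sqrt n$ ways of ending it then produce minimal forbidden words of all lengths near $n$.

The alphabet consists of $0,1,2,3$ and two brackets. The words $1$, $\tau=22$, and $3$ are called {\em spacers}. We inductively define words $w_k$, of lengths $h_k$, starting with $w_0=00$. Given $w_k$, set $T=300h_k$. Let $S_k$ be the list of spacers consisting of $3$, followed by
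$$
1^i\,\tau^T\,1^T\,\tau^i\,3\qquad\text{for } i=h_k,h_k+1,\dots,T \text{ in turn},
$$
where exponents denote repeated entries. Let $G_k$ be the word obtained by inserting $w_k$ between each two consecutive entries of $S_k$. Thus $|G_k|=O(h_k^3)$. Given $w_0,\dots,w_m$, set
$$
w_{m+1}=w_m\lb w_m\,\Gamma_m\,w_m\rb w_m,
$$
where $\Gamma_m$ is chosen as follows. Let $k$ be the least index such that $G_k$ has not been used at an earlier step. If $k<m$ and $|G_k|\leq h_m$, then $\Gamma_m=G_k$. Otherwise $\Gamma_m$ is empty. Then
$$
4h_m\leq h_{m+1}\leq 6h_m,
$$
and every $G_k$ is eventually used. Let $X$ be the subshift whose language consists of the subwords of the words $w_m$.

Let $\Sigma_k$ be the set consisting of the empty word, the two brackets, the three spacers, and $G_0,\dots,G_{k-1}$.

\begin{lemma}\label{lem:parse}
For $m\geq k\geq1$, we can write $w_m=w_ks_1w_ks_2\cdots s_rw_k$ with all $s_i\in\Sigma_k$, in such a way that:
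\begin{enumerate}
\item\label{it:runs} every maximal run of at least two spacers in the list $s_1,\dots,s_r$ is a copy of $S_k$;
\item\label{it:rec} the displayed copies of $w_k$ are its only occurrences in $w_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the list by induction on $m$, also showing that it begins and ends with brackets when $m>k$. For $m=k$ it is empty. To pass from $m$ to $m+1$, expand the four copies of $w_m$ in $w_{m+1}$. If $\Gamma_m$ is empty, or is $G_j$ with $j<k$, it becomes a single entry of the list. If $\Gamma_m=G_k$, then $m>k$, and it contributes a copy of $S_k$ between two brackets. If $\Gamma_m=G_j$ with $k<j<m$, then we also expand its copies of $w_j$, and each spacer of $S_j$ ends up between two brackets. This proves~\eqref{it:runs}.

All of the words $w_j$ and $G_j$ are correctly bracketed. Define the height of a matching pair of brackets to be one more than the largest height of a pair that it encloses, or $1$ if it encloses none. By induction, $w_k$ has exactly one pair of height $k$ and none higher, while the pairs in $G_j$ have height at most $j$. A bracket that is an entry of the list is matched with another entry. Such a pair encloses a copy of $w_k$, and so has height greater than $k$. Thus every pair of height $k$ in $w_m$ is the one belonging to a displayed copy of $w_k$, and~\eqref{it:rec} follows.
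\end{proof}

\begin{proposition}\label{prop:threehalves}
The subshift $X$ is infinite and minimal, has a minimal forbidden word of every sufficiently large length, and satisfies $P_X(n)=O(n^{3/2})$.
\end{proposition}
\begin{proof}
Since $\Sigma_k$ is finite, $w_k$ occurs with bounded gaps in every point of $X$. Thus $X$ is minimal.

Fix $k\geq1$, and write $w=w_k$, $h=h_k$, and $T=300h$. For $i,i'\in[h,T]$, consider the word
$$
f=3w(1w)^i(\tau w)^{i'}3.
$$
Deleting either the first or the last letter of $f$ gives a subword of $G_k$. If $f$ occurred in some $w_m$, then by Lemma~\ref{lem:parse} the spacers $3\,1^i\,\tau^{i'}\,3$ would be consecutive entries of $S_k$. This is impossible, because between any two entries $3$ of $S_k$ there is a $\tau$ followed by a $1$. So $f$ is a minimal forbidden word, and its length is $h+2+i(h+1)+i'(h+2)$.

Given $\ell\in[7h^2,300h^2]$, set $N=\ell-h-2\geq6h^2$ and choose $i'\in[h,2h]$ with $i'\equiv N\pmod{h+1}$. Since $i'(h+2)\leq4h^2$, the integer $i=(N-i'(h+2))/(h+1)$ lies in $[h,T]$. Thus $\ell$ is the length of a minimal forbidden word. As $7h_{k+1}^2\leq252h_k^2$, these ranges cover all large integers. In particular $X$ is not of finite type, and so is infinite.

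To bound the complexity, choose $k$ with $h_{k-1}<n\leq h_k$. Then $h_k\leq6n$ and $k=O(\log n)$. Every word in $\CL_n(X)$ occurs in $w_ksw_k$ for some $s\in\Sigma_k$. For each $s$, at most $2h_k$ of these occurrences meet one of the two copies of $w_k$, giving $O(n\log n)$ words in all. It remains to count the subwords of length $n$ in $G_j$ for $j<k$.

The indices with $h_j^2<n$ contribute at most $\sum_j|G_j|=O(n^{3/2})$, since the $h_j$ grow geometrically. If $h_j^2\geq n$, then each run of entries $1$ or of entries $\tau$ in $S_j$ occupies more than $n$ letters of $G_j$. Writing $w=w_j$, every subword of $G_j$ of length $n$ then occurs in one of the three sequences
$$
\cdots 1w1w\,\tau w\tau w\cdots,\qquad \cdots\tau w\tau w\,1w1w\cdots,\qquad \cdots\tau w\tau w\,3\,w1w1\cdots.
$$
Each of these has $O(n+h_j)=O(n)$ subwords of length $n$, and so these indices contribute $O(n\log n)$.
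\end{proof}

\section{Extensions of zero entropy shifts}\label{sec:zero}

\subsection{Zero entropy shifts have language stable extensions}
We cut each point into long blocks and repeatedly record the content of each block on a sparse set of positions of an additional track. Storing names of blocks on sparse sets is a familiar device in the theory of symbolic extensions (see~\cite{Downarowicz}). Here the repetition creates the gap, and one position per block is left free for later stages.

\begin{proposition}\label{prop:extension}
Let $X$ be a zero entropy subshift, and let $n_i\leq m_i$ be integers with $n_i\to\infty$ and $\log P_X(m_i)=o(n_i)$. Then $X$ is a factor of a zero entropy subshift $Y$ with $Y_{n_i}=Y_{m_i}$ for infinitely many $i$. If $X$ is minimal, then $Y$ can be taken to be minimal.
\end{proposition}
\begin{proof}
A finite subshift is of finite type, and so we can assume that $X$ is infinite. Then $P_X(m)>m$ for all $m$ by the Morse-Hedlund Theorem.

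\subsubsection*{Step 1: the construction}
We define integers $M_i$, each dividing the next, and closed $\sigma^{M_i}$-invariant sets $C_i\subseteq X$ and $Z_i\subseteq C_i\times\{0,1,2\}^\Z$. If $X$ is not minimal, we always take $C_i=X$. If $X$ is minimal, we take $C_i$ to be a $\sigma^{M_i}$-minimal subset of $C_{i-1}$. Start with $M_0=1$, $C_0=X$, and $Z_0=X\times\{0,1,2\}^\Z$.

Assume that stage $i-1$ is complete. If $X$ is not minimal, set $T_i=1$. If it is minimal, choose $T_i\geq1$ such that for all $x,x'\in C_{i-1}$ there exists $0\leq t<T_i$ for which $\sigma^{tM_{i-1}}x'$ agrees with $x$ on $[-M_{i-1},M_{i-1})$. Take a pair far along the given sequence, and relabel it $(n_i,m_i)$. Let $p_i=\ell_iM_{i-1}$ be the largest multiple of $M_{i-1}$ with $2p_i+1\leq n_i$, and let $M_i$ be the least multiple of $p_i$ with $M_i\geq m_i$. Then $M_i\leq2m_i$, and so
$$
M_iP_X(M_i)\leq 2P_X(m_i)^3=2^{o(n_i)}.
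$$
Since $\ell_i$ grows linearly with $n_i$, taking the pair far enough along ensures that there is an injection
$$
\kappa_i\colon[0,M_i/p_i)\times\CL_{M_i}(X)\to\{0,1\}^{\ell_i-3T_i-1}.
$$

Call the intervals $[tM_i,(t+1)M_i)$ {\em blocks} and the intervals $[tp_i,(t+1)p_i)$ {\em cells}, and number the cells within each block starting from $0$. Let $Z_i$ consist of the pairs $(x,s)\in Z_{i-1}$ with $x\in C_i$ that satisfy the following condition. In cell number $e$ of any block $S$, the letters of $s$ at the $\ell_i$ multiples of $M_{i-1}$ spell
\begin{equation}\label{eq:cell}
z\,0^{T_i}\,2^{T_i}\,1^{T_i}\,\kappa_i(e,x_S),
\end{equation}
where $z=0$ if $e\neq0$ and $z$ is arbitrary if $e=0$. By induction we have:
\begin{itemize}
\item[$(*)$] For each $x\in C_i$, the letters of $s$ on $M_i\Z$ can be chosen freely. The other letters of $s$ in a block $S$ are determined by $x_S$.
\end{itemize}

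The sets $Y^i=\bigcup_{t=0}^{M_i-1}\sigma^tZ_i$ form a decreasing sequence of subshifts. Let $Y$ be their intersection. Projection onto the first coordinate maps each $Y^i$ onto $X$, and so by compactness maps $Y$ onto $X$. By $(*)$,
$$
P_{Y^i}(N)\leq M_i\,P_X(N+2M_i)\,3^{N/M_i+1}.
$$
Thus $h_\tp(Y)\leq(\log 3)/M_i$ for all $i$, and $Y$ has zero entropy.

\subsubsection*{Step 2: $Y^i$ has no minimal forbidden word with length in $[2p_i+2,M_i]$}
We first claim that if a word of length at least $2p_i$ occurs in points of $Z_i$ at positions $t$ and $t'$, then $t\equiv t'\pmod{M_i}$. By induction, $t\equiv t'\pmod{M_{i-1}}$. The first occurrence covers a cell. Reading the second track along multiples of $M_{i-1}$, the pattern $21$ appears exactly once in each cell, always at the same place, and so $t\equiv t'\pmod{p_i}$. Finally, \eqref{eq:cell} determines the number of the cell. This proves the claim.

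Suppose that $au,ub\in\CL(Y^i)$, where $a,b$ are letters and $2p_i\leq|u|\leq M_i-2$. By the claim, there are points $y=(x,s)$ and $y'=(x',s')$ of $Z_i$ and integers $f<g$ with $y_{[f,g)}=au$ and $y'_{(f,g]}=ub$. The interval $(f,g)$ contains a cell, lying in some block $S$, and so $x_S=x'_S$. By $(*)$, the points $y$ and $y'$ agree on $S$, except possibly for the free letter at its left endpoint.

Since $S$ is longer than $(f,g)$, it contains $f$ or $g$. If $g\in S$, then $y_{[f,g]}=aub$, after resetting the free letter $s_g$ in the case that $g$ is the left endpoint of $S$. If $f\in S$, the same argument applies to $y'$. In both cases $aub\in\CL(Y^i)$.

\subsubsection*{Step 3: later stages preserve this gap}
Since $(n_i,m_i]\subseteq[2p_i+2,M_i]$, it suffices to show that $\CL_{M_i}(Y)=\CL_{M_i}(Y^i)$. Any $w\in\CL_{M_i}(Y^i)$ occurs in some $(x,s)\in Z_i$ on an interval containing $0$. This interval contains no other multiple of $M_i$. So by $(*)$, the word on it is determined by $x_{[-M_i,M_i)}$ and $s_0$.

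If $X$ is not minimal, then since $0$ is a free position at every stage, there is a point of $\bigcap_jZ_j\subseteq Y$ with the same $x$ and $s_0$. It contains $w$.

If $X$ is minimal, consider any point of $Z_{i+1}$. Each cell of stage $i+1$ contains $T_{i+1}$ consecutive multiples of $M_i$ carrying the letter $s_0$. By the choice of $T_{i+1}$, the first track around one of them displays $x_{[-M_i,M_i)}$. Thus $w$ occurs with bounded gaps in every point of $Y^{i+1}$, and hence in every point of $Y$. Since this holds for all $i$ and $w$, it also shows that $Y$ is minimal.
\end{proof}

\subsection{Superlinear rates cannot always be achieved}
The converse is a version of the usual pigeonhole argument for shifts in which a block is repeated.

\begin{proposition}\label{prop:superlinear}
If $\alpha(n)/n\to\infty$, then there is a zero entropy subshift that is not a factor of any subshift that is well-approximable at rate $\alpha$.
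\end{proposition}
\begin{proof}
Set $g=g(n)=\max\{1,\lfloor\sqrt{\alpha(n)/(4n)}\rfloor\}$. Then $g(n)\to\infty$, and $4ng^2\leq\alpha(n)$ for large $n$. For $v\in\{1,2\}^{ng}$, let $\psi(v)$ be the word of length $ng^2$ obtained by inserting $g-1$ zeros after each letter of $v$. Define
$$
w_n(v,v')=3\,\psi(v)\,0^n\,\psi(v')\,3,
$$
and let $X$ be the smallest subshift containing all of the points $\cdots00\,w_n(v,v)\,00\cdots$. Since $g(n)\to\infty$, any point of $X$ outside of their orbits has at most two nonzero letters. Thus $X$ is countable, and so has zero entropy. The runs of zeros in $w_n(v,v')$ determine $g$ and $n$, and so this word lies in $\CL(X)$ only if $v=v'$.

Let $\pi\colon Y\to X$ be a factor map of range $\rho$, with $Y\subseteq\B^\Z$, and suppose that $Y_n=Y_{n+\alpha(n)}$ for some large $n$. For each $v$, choose $y^v\in Y$ whose image contains $w_n(v,v)$, with the displayed $0^n$ on $W=(0,n]$. As $2^{ng}>|\B|^n$, there are $v\neq v'$ with $y^v_W=y^{v'}_W$. Apply Lemma~\ref{lem:splice} with $K=ng^2+1+\rho$, which satisfies $2K\leq\alpha(n)$. It shows that $w_n(v,v')\in\CL(X)$, a contradiction.
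\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The first statement is Proposition~\ref{prop:extension} with $m_i=2n_i$. If $\alpha(n_i)/n_i$ is bounded along a sequence $n_i\to\infty$, then the same proposition applies with $m_i=n_i+\alpha(n_i)$. Otherwise Proposition~\ref{prop:superlinear} applies.
\end{proof}

\section{A shift with no language stable extension}\label{sec:example}

The example has four binary tracks. A {\em ruler} $r$ assigns a block length $k$ to a position, a {\em marker} track $m$ assigns it a distance, a {\em data} track $a$ supplies two blocks at that distance, and a {\em check} track $c$ records their inner product. We first build a minimal system carrying $(r,m,a)$. Throughout this section, $\varepsilon=1/100$ and $k$ ranges over $\{2,4,8,\dots\}$.

\subsection{The ruler}
The {\em period doubling sequence} has letter $v_2(t)\bmod2$ at position $t\geq1$, where $v_2$ is the $2$-adic valuation. Let $R$ be the subshift whose language consists of its subwords. Each of these words occurs along an arithmetic progression whose difference is a power of two, both in the sequence itself and in every point of $R$.

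\begin{lemma}\label{lem:ruler}
Any two occurrences in the period doubling sequence of a word of length at least $2k$ are at positions that are congruent modulo $k$.
\end{lemma}
\begin{proof}
The letter $1$ occurs only at even positions, and occurs in every subword of length $4$. This proves the case $k=2$. The letters at the even positions form the period doubling sequence with $0$ and $1$ exchanged, and so the general case follows by induction.
\end{proof}

\subsection{There exists a minimal shift in which most coordinates are free}
This is a Toeplitz construction in the manner of~\cite{Williams}. Let $p_0=1$, and let $B_0=\{0,1\}^2$, viewed as an alphabet. Given a set $B_i$ of words of odd length $p_i$, choose a concatenation $u_i$ of words of $B_i$ in which every ordered pair of them appears consecutively. Choose an odd multiple $p_{i+1}$ of $p_i$ with $|u_i|\leq\varepsilon2^{-i-1}p_{i+1}$. Let $B_{i+1}$ consist of all concatenations of words of $B_i$ that have length $p_{i+1}$ and begin with $u_i$. Let $V$ be the subshift of all sequences that, for every $i$, are concatenations of words of $B_i$.

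\begin{lemma}\label{lem:minimal}
The subshift $Z=R\times V$ is minimal.
\end{lemma}
\begin{proof}
A word in $\CL(V)$ of length at most $p_i$ is a subword of $u_i$. Thus it occurs in every point of $V$ along a progression of odd difference $p_{i+1}$. By the Chinese Remainder Theorem, any word of $R$ and any word of $V$ occur at a common position in every point of $Z$.
\end{proof}

We write points of $Z$ as $(r,m,a)$, with $r\in R$ and $(m,a)\in V$.

By induction, $B_i$ consists of all words of length $p_i$ that take prescribed values on a certain set $\Phi_i\subseteq[0,p_i)$, and $|\Phi_i|\leq\varepsilon p_i$. For $\theta=(\theta_i)\in\varprojlim\Z/p_i\Z$, the sets $\theta_i+\Phi_i+p_i\Z$ increase with $i$, and the values prescribed on them are consistent. Denote their union by $\Phi(\theta)$. Overwriting any sequence in $B_0^\Z$ with the prescribed values on $\Phi(\theta)$ produces a point of $V$. If $\theta$ is chosen according to Haar measure, then $\Phi(\theta)$ together with its values is stationary, and
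\begin{equation}\label{eq:sparse}
\PP\bigl(t\in\Phi(\theta)\bigr)\leq\varepsilon\quad\text{ for all }t\in\Z.
\end{equation}

\subsection{The example}
The marker track specifies a distance by being approximately periodic. Allowing errors makes this insensitive to the overwriting.

\begin{definition}\label{def:type}
Let $(r,m,a)\in Z$ and $t\in\Z$. The position $t$ has {\em type $(k,d)$} if:
\begin{enumerate}
\item\label{it:ruler} the word $r_{(t-2dk,t]}$ occurs in the period doubling sequence with its last letter at a position congruent to $k/2$ modulo $k$;
\item $d$ is the least integer $q\geq40$ for which
$$
\Delta_q:=\bigl|\{0\leq i<q\colon m_{t-ik}\neq m_{t-(i+q)k}\}\bigr|\leq q/8.
$$
\end{enumerate}
\end{definition}

Whether $t$ has type $(k,d)$ depends only on the coordinates in $(t-2dk,t]$. Moreover, a position has at most one type. Indeed, if it had types $(k,d)$ and $(k',d')$ with $k<k'$, then $r_{(t-2k,t]}$ would have occurrences ending at positions congruent to $k/2$ and to $0$ modulo $k$, contradicting Lemma~\ref{lem:ruler}. Once $k$ is known, so is $d$.

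Let $\A=\{0,1\}^4$. Let $\widetilde X\subseteq\A^\Z$ consist of all $(r,m,a,c)$ such that $(r,m,a)\in Z$ and, whenever $t$ has type $(k,d)$,
\begin{equation}\label{eq:rule}
c_t\equiv\sum_{i=1}^{k}a_{t-2dk-3k+i}\;a_{t+2k+i}\pmod 2.
\end{equation}
Each of these conditions involves finitely many coordinates, and so $\widetilde X$ is a subshift. Since types are unique, $\widetilde X$ projects onto $Z$. Our example is any minimal subshift
$$
X\subseteq\widetilde X.
$$
By Lemma~\ref{lem:minimal}, $X$ also projects onto $Z$.

\subsection{Every sequence of distances is realized by an invariant measure}

\begin{lemma}\label{lem:measure}
Given integers $d_k\geq40$ for $k=2,4,8,\dots$, there is an invariant probability measure $\mu$ on $Z$ with the following properties.
\begin{enumerate}
\item\label{it:type} For every $k$, with probability at least $3/4$ some $t\in(0,k]$ has type $(k,d_k)$.
\item\label{it:entropy} For every finite interval $J$, we have $H(a_J)\geq(1-\varepsilon)|J|$.
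\item\label{it:spread} For every finite interval $J$ and every set $E$ of binary words, we have
$$
\mu(a_J\in E)\leq8\varepsilon+|E|\,2^{-7|J|/8}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $2$-adic integer $\omega$ according to Haar measure, and set $r_t=v_2(\omega+t)\bmod2$. Almost surely $r$ is a well-defined point of $R$, and the progressions
$$
\Lambda_k=\{t\in\Z\colon\omega+t\equiv k/2 \pmod k\}
$$
partition $\Z$. Independently for each $k$, choose $d_k$ independent fair bits and repeat them periodically along $\Lambda_k$. Call the resulting sequence $\tilde m$. The law of a uniformly chosen periodic sequence is translation invariant, and so $(r,\tilde m)$ is stationary. Independently of these choices, take a sequence $\tilde a$ of independent fair bits and a Haar distributed $\theta$. Overwrite $(\tilde m,\tilde a)$ on $\Phi(\theta)$ to obtain $(m,a)\in V$. Let $\mu$ be the law of $(r,m,a)$.

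Given $\theta$, the letters of $a$ outside of $\Phi(\theta)$ are independent fair bits. Together with~\eqref{eq:sparse}, this gives~\eqref{it:entropy}. It also gives~\eqref{it:spread}, because by Markov's inequality $|J\cap\Phi(\theta)|>|J|/8$ with probability at most $8\varepsilon$.

To prove~\eqref{it:type}, fix $k$, write $d=d_k$, and condition on $\omega$. Let $t$ be the element of $\Lambda_k$ in $(0,k]$. It satisfies Condition~\eqref{it:ruler} of Definition~\ref{def:type}, as we see by approximating $\omega$ by positive integers. Let $\widetilde\Delta_q$ be defined in the same way as $\Delta_q$, using $\tilde m$ in place of $m$. The indicators of the events $t-ik\in\Phi(\theta)$, for $i\geq0$, form a stationary sequence of mean at most $\varepsilon$. By the Maximal Ergodic Theorem, with probability at least $1-16\varepsilon$ all of their initial averages are at most $1/16$. Each index $0\leq i<2q$ takes part in exactly one of the comparisons defining $\Delta_q$, and so on this event
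\begin{equation}\label{eq:close}
|\Delta_q-\widetilde\Delta_q|\leq q/8\quad\text{ for all }q\geq1.
\end{equation}

By periodicity, $\widetilde\Delta_d=0$. For $q<d$, consider the graph on $\Z/d\Z$ with an edge from $i$ to $i+q$ for each $0\leq i<q$. A cycle in this graph would be an entire residue class modulo $\gcd(d,q)$ contained in $[0,q)$. There is no such class, because $[q,d)$ has length at least $\gcd(d,q)$. So the graph is a forest, and the differences of independent fair bits along its edges are again independent fair bits. Thus $\widetilde\Delta_q$ is binomial with parameters $q$ and $1/2$. By Hoeffding's inequality,
$$
\PP\bigl(\widetilde\Delta_q\leq q/4\text{ for some }40\leq q<d\bigr)\leq\sum_{q\geq40}e^{-q/8}<0.06.
$$
If this event fails and~\eqref{eq:close} holds, then $t$ has type $(k,d)$. This happens with probability at least $1-0.16-0.06>3/4$.
\end{proof}

\subsection{Every extension has many minimal forbidden words}
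We recall the standard bound for sets on which the inner product is constant (see~\cite{KN}).

\begin{lemma}\label{lem:IP}
If $A,A'\subseteq\mathbb F_2^k$ are nonempty and the inner product is constant on $A\times A'$, then $|A|\,|A'|\leq2^k$.
\end{lemma}
\begin{proof}
The differences of elements of $A$ are orthogonal to the differences of elements of $A'$. Thus the dimensions of the subspaces that they span add up to at most $k$.
\end{proof}

We state the main step in a form that also covers the example with specification.

\begin{proposition}\label{prop:main}
Let $X'\supseteq X$ be a subshift, possibly over a larger alphabet, such that every word in $\CL(X')$ that only uses letters of $\A$ lies in $\CL(X)$. If a subshift $Y$ factors onto $X'$, then there exists $K$ such that for all sufficiently large $N$, the shift $Y$ has at least $2^{N/2}$ minimal forbidden words with lengths in $(N,N+K]$.
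\end{proposition}
\begin{proof}
Let $Y\subseteq\B^\Z$, let $\pi\colon Y\to X'$ be a factor map of range $\rho$, and set $Y^*=\pi^{-1}(X)$. Assume that the conclusion fails.

\subsubsection*{Step 1: we choose the distances}
For each $k$, there are arbitrarily large $N$ such that fewer than $2^{N/2}$ minimal forbidden words of $Y$ have lengths in $(N,N+8k]$. For such an $N$, choose $d_k$ so that
$$
n_k:=2d_kk+3k\in[N,N+2k).
$$
Call a word of length $n_k$ {\em exceptional} if it is a subword of a minimal forbidden word of $Y$ with length in $(n_k,n_k+6k]$. There are at most $(6k+1)2^{n_k/2}$ exceptional words. By taking $N$ large, we ensure that
$$
d_k\geq40\quad\text{ and }\quad(6k+1)2^{-n_k/4}\leq\varepsilon.
$$

Let $\mu$ be the measure that Lemma~\ref{lem:measure} associates to the sequence $(d_k)$. Since $Y^*$ factors onto $X$, and $X$ onto $Z$, there is an invariant measure $\nu$ on $Y^*$ that projects to $\mu$. We emphasize that $\nu$ does not depend on $k$. Let $y$ have law $\nu$, and write $\pi(y)=(r,m,a,c)$.

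Fix $k\geq\rho$, and write $d=d_k$ and $n=n_k$. Consider the three consecutive intervals
$$
J^-=(-2dk-3k,\,-2dk-k],\qquad W=(-2dk-k,\,2k],\qquad J^+=(2k,\,4k],
$$
of lengths $2k$, $n$, and $2k$. The word $y_W$ determines $\pi(y)$ on $W^\circ=(-2dk,k]$. In particular, for each $t\in(0,k]$ it determines $c_t$ and whether $t$ has type $(k,d)$. Call $y_W$ {\em good} if it is not exceptional and some $t\in(0,k]$ has type $(k,d)$.

Since $d\geq40$, we have $7|W^\circ|/8\geq3n/4$. By Part~\eqref{it:spread} of Lemma~\ref{lem:measure}, applied to $W^\circ$, the probability that $y_W$ is exceptional is at most
$$
8\varepsilon+(6k+1)2^{n/2}2^{-3n/4}\leq9\varepsilon.
$$
Combining this with Part~\eqref{it:type} of the same lemma,
\begin{equation}\label{eq:good}
\nu(y_W\text{ is good})\geq3/4-9\varepsilon>1/2.
\end{equation}

\subsubsection*{Step 2: a good word restricts the data on its two sides}
For $u\in\CL_n(Y^*)$, let $\CP^\pm(u)$ be the set of data words $a_{J^\pm}$ arising from points of $Y^*$ that display $u$ on $W$. We always have $|\CP^-(u)|\,|\CP^+(u)|\leq2^{4k}$. We claim that if $u$ is good, then
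\begin{equation}\label{eq:rectangle}
|\CP^-(u)|\,|\CP^+(u)|\leq2^{3k}.
\end{equation}

Let $t\in(0,k]$ be a position of type $(k,d)$ determined by $u$. The two blocks in~\eqref{eq:rule} occupy the intervals
$$
(t-2dk-3k,\,t-2dk-2k]\subseteq J^-\quad\text{ and }\quad(t+2k,\,t+3k]\subseteq J^+.
$$
Let $A$ and $A'$ be the sets of restrictions of words in $\CP^-(u)$ and $\CP^+(u)$ to these intervals.

Take any $y',y''\in Y^*$ that display $u$ on $W$. Since $u$ is not exceptional, Lemma~\ref{lem:splice} applies with $K=3k$. It gives $x\in X'$ that agrees with $\pi(y')$ on $(-2dk-3k,k]$ and with $\pi(y'')$ on $(-2dk,4k]$. The word of $x$ on $J^-\cup W\cup J^+$ only uses letters of $\A$, and so it lies in $\CL(X)$ and obeys~\eqref{eq:rule} at $t$. Therefore the inner product of the left block of $\pi(y')$ with the right block of $\pi(y'')$ is the bit $c_t$ determined by $u$.

It follows that the inner product is constant on $A\times A'$, and so $|A|\,|A'|\leq2^k$ by Lemma~\ref{lem:IP}. There are $2k$ other positions in $J^-\cup J^+$, and~\eqref{eq:rectangle} follows.

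\subsubsection*{Step 3: we compare entropies}
By~\eqref{eq:good} and~\eqref{eq:rectangle},
\begin{equation}\label{eq:upper}
H(a_{J^-}\mid y_W)+H(a_{J^+}\mid y_W)\leq\sum_u\nu(y_W=u)\log\bigl(|\CP^-(u)|\,|\CP^+(u)|\bigr)\leq\frac{7k}{2}.
\end{equation}
Let $\delta$ be the function that Lemma~\ref{lem:info} associates to $\nu$. The word $a_{J^+}$ is a function of $y_{(2k,5k]}$ and the last $\rho$ letters of $y_W$. Thus
$$
I(a_{J^+};y_W)\leq\delta(3k)+\rho\log|\B|,
$$
and the same bound holds for $J^-$ by symmetry. By Part~\eqref{it:entropy} of Lemma~\ref{lem:measure}, the left side of~\eqref{eq:upper} is therefore at least
$$
4(1-\varepsilon)k-2\delta(3k)-2\rho\log|\B|=3.96\,k-o(k).
$$
This contradicts~\eqref{eq:upper} when $k$ is large.
\end{proof}

\subsection{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:main} with $X'=X$ gives the statement about the minimal shift $X$. In particular, the lengths of the minimal forbidden words of any subshift extension of $X$ have bounded gaps, and so no such extension is language stable.

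For specification, add a letter $\#$ to $\A$, and let $X'$ consist of the sequences all of whose subwords without $\#$ lie in $\CL(X)$. If $u,v\in\CL(X')$, then $u\#v\in\CL(X')$. Thus $X'$ has specification, and Proposition~\ref{prop:main} applies to it.

Finally, fix $q\geq2$. Let $X^{(q)}$ consist of all shifts of the sequences obtained from points of $X$ by inserting $q-1$ copies of a new letter $*$ after each letter. This is a minimal subshift of entropy $h_\tp(X)/q$. Suppose that $\pi\colon Y\to X^{(q)}$ is a factor map, with $Y\subseteq\B^\Z$. Reading the points $y\in Y$ with $\pi(y)_0\neq *$ in blocks of length $q$ gives a subshift $Y'$ over $\B^q$ that factors onto $X$. Hence the lengths of the minimal forbidden words of $Y'$ have bounded gaps.

Let $bub'$ be a minimal forbidden word of $Y'$ of large length $\ell$, where $b,b'\in\B^q$, and view it as a word over $\B$. Then $bu,ub'\in\CL(Y)$. Since $u$ is long compared to the range of $\pi$, it determines the positions of the letters $*$ in the image of any point containing it. Thus every occurrence of $u$ in $Y$ is aligned with the blocks, and so $bub'\notin\CL(Y)$. By Lemma~\ref{lem:mfw}, $Y$ has a minimal forbidden word with length in $((\ell-2)q,\ell q]$. It follows that the lengths of the minimal forbidden words of $Y$ have bounded gaps, and $Y$ is not language stable.
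\end{proof}

\end{document}
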